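\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\al}{\mathfrak{a}}
\newcommand{\inn}[1]{\langle #1\rangle}

\title{The Cuntz--Pimsner algebra of a subshift:\\
short proofs of universality and invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Carlsen attached a Cuntz--Pimsner algebra $\Oo_\X$ to each
one-sided subshift $\X$. He proved that it is universal for three
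relations of Cuntz--Krieger type, and that it depends, together with its
gauge action, only on the conjugacy class of $\X$. We give short and
mutually independent proofs of both theorems, for all subshifts. Each
comes from splitting a function on $\X$ according to the first letter.
One of the three relations turns out to be redundant.

\medskip
\noindent\textit{Keywords:} subshifts, $C^*$-correspondences,
Cuntz--Pimsner algebras, conjugacy.

\medskip
\noindent Mathematics Subject Classification 2020: Primary 46L55,
Secondary 37B10.
\end{abstract}

\section{Introduction}

The algebras of Cuntz and Krieger \cite{CK} belong to subshifts of finite
type. Versions for general subshifts were proposed by Matsumoto \cite{M}
and by Carlsen and Matsumoto \cite{CM}. In \cite{C} Carlsen defined an
algebra $\Oo_\X$ for any one-sided subshift $\X$, as the Cuntz--Pimsner
algebra of a correspondence $\HH_\X$ over an algebra $\D_\X$ of bounded
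functions on $\X$. His two main results are a presentation of $\Oo_\X$ by
generators and relations \cite[Theorem 7.2]{C} and its invariance under
conjugacy \cite[Theorem 8.6]{C}.

The main step towards the presentation is to extend a homomorphism from a
subalgebra $\A_\X$ to all of $\D_\X$. In \cite{C} this is done by
analysing the minimal projections of a doubly indexed family of
finite-dimensional algebras and taking two inductive limits. Invariance is
proved there by a computation with explicit maps between the two modules.

The simplest proof of invariance known to us is that of Carlsen and
Silvestrov \cite[Section 11]{CS}; see also the discussion in \cite{DE}.
They describe $\D_\X$ without reference to the alphabet, using the shift
and a normalised transfer operator, and form Exel's crossed product
\cite{E}. To reach $\Oo_\X$ they show that the crossed product has the
same presentation \cite[Theorem 10]{CS}. This route therefore needs the
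presentation of $\Oo_\X$, as well as a computation with Exel's
redundancies and with square roots of the function counting preimages.
The proof in \cite[Theorem 1.2.3]{Cn} avoids crossed products, but it also
starts from the presentation, and then verifies the relations for a new
family of generators. Brix and Carlsen \cite[Section 4]{BC} instead lift
the conjugacy to a cover of $\X$ and use a groupoid model.

In this paper both theorems are derived from the fact that a function $f$
on $\X$ is equivalent to the list of the functions
$\lambda_a(f)\colon x\mapsto f(ax)$, one for each letter $a$. For the
presentation (Theorem \ref{thm:universal}), this means that the required
extension is given by the recursion
\[
  \pi(f)=\sum_a T_a\,\pi(\lambda_a(f))\,T_a^*,
\]
so no finite-dimensional structure is needed. For invariance (Theorem
\ref{thm:invariant}), it means that $\HH_\X$ is just $\D_\X$, with module
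operations that mention only the shift. A conjugacy then acts on $\HH_\X$
by composition. This argument uses neither the presentation nor a second
model of $\Oo_\X$, and it can be read directly after Section
\ref{sec:corr}.

Several ingredients are borrowed. The definitions, and the identities in
Proposition \ref{prop:gen}, are from \cite{C}. Lemma \ref{lem:intrinsic} is
the description of $\D_\X$ by Carlsen and Silvestrov (see also
\cite[Proposition 1.1.4]{Cn}), with the normalisation removed. The module
operations in Proposition \ref{prop:W} are those that Exel \cite{E}
associates with a transfer operator; their relation to Cuntz--Pimsner
algebras is studied in \cite{BR}. The idea of enlarging the coefficient
algebra without changing the Cuntz--Pimsner algebra goes back to Pimsner
\cite{P}. Our contribution is the shorter route. From these papers we
assume only the general construction recalled in Section \ref{sec:CP},
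which is needed to define $\Oo_\X$.

\section{Notation and preliminaries}

Fix a finite alphabet $\al$. We write $\al^*$ for the set of finite words,
$|\mu|$ for the length of a word $\mu$, and $\epsilon$ for the empty word.
A \emph{subshift} is a closed set $\X\subseteq\al^{\mathbb N_0}$ with
$\sigma(\X)\subseteq\X$, where $\sigma$ deletes the first letter.
Surjectivity of $\sigma$ on $\X$ is not assumed. A \emph{conjugacy} between
two subshifts, possibly over different alphabets, is a homeomorphism that
intertwines the shifts.

For $\mu,\nu\in\al^*$ put
\[
  C(\mu,\nu)=\{\nu x\in\X\mid\mu x\in\X\},\qquad
  C(\nu)=C(\epsilon,\nu),\qquad p_\mu=1_{C(\mu,\epsilon)}.
\]
Thus $C(\nu)$ is a cylinder set, $p_\mu$ is the indicator function of
$\sigma^{|\mu|}(C(\mu))$, and $p_\epsilon=1$.

On the $C^*$-algebra $\ell^\infty(\X)$ of bounded functions, define
$*$-endomorphisms $\lambda_a$ ($a\in\al$) and $\alpha$ by
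\[
  \lambda_a(f)(x)=
  \begin{cases} f(ax)&\text{if }ax\in\X,\\ 0&\text{otherwise,}\end{cases}
  \qquad\qquad \alpha(f)=f\circ\sigma.
\]
Evaluation at a point gives, for letters $a,b$ and words $\mu,\nu$,
\begin{gather}
  \lambda_a(p_\mu)=p_{\mu a},\qquad
  \lambda_a(1_{C(\mu,b\nu)})=\delta_{ab}\,p_a1_{C(\mu,\nu)},
  \label{eq:lambda}\\
  p_a\lambda_a(f)=\lambda_a(f),\qquad \lambda_a(\alpha(f))=p_af.
  \label{eq:support}
\end{gather}

For a family $(T_a)_{a\in\al}$ in a $C^*$-algebra with unit $I$, we
abbreviate $T_\mu=T_{\mu_1}\cdots T_{\mu_{|\mu|}}$ and $T_\epsilon=I$.

\section{Cuntz--Pimsner algebras}\label{sec:CP}

Our conventions are those of \cite{FMR}. A \emph{$C^*$-correspondence} over
a $C^*$-algebra $\D$ is a right Hilbert $\D$-module $\HH$ with a
$*$-homomorphism $\phi$ from $\D$ to the adjointable operators on $\HH$.
The operators $\theta_{\xi,\eta}\colon\zeta\mapsto\xi\inn{\eta,\zeta}$ have
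closed linear span $\mathcal K(\HH)$.

A \emph{Toeplitz representation} in a $C^*$-algebra $B$ is a pair of a
linear map $\psi\colon\HH\to B$ and a $*$-homomorphism $\pi\colon\D\to B$
with
\[
  \psi(\xi f)=\psi(\xi)\pi(f),\quad
  \psi(\xi)^*\psi(\eta)=\pi(\inn{\xi,\eta}),\quad
  \psi(\phi(f)\xi)=\pi(f)\psi(\xi).
\]
It induces a $*$-homomorphism $\pi^{(1)}\colon\mathcal K(\HH)\to B$ with
$\pi^{(1)}(\theta_{\xi,\eta})=\psi(\xi)\psi(\eta)^*$. It is
\emph{coinvariant} if $\pi^{(1)}(\phi(f))=\pi(f)$ whenever
$\phi(f)\in\mathcal K(\HH)$.

\begin{theorem}[{\cite{P}, \cite[Proposition 1.3]{FMR}}]\label{thm:CP}
There is a $C^*$-algebra $\Oo_\HH$, generated by the images of a
coinvariant Toeplitz representation $(k_\HH,k_\D)$, such that every
coinvariant Toeplitz representation in a $C^*$-algebra $B$ is the
composite of $(k_\HH,k_\D)$ with a $*$-homomorphism $\Oo_\HH\to B$.
\end{theorem}

The \emph{gauge action} $\gamma$ of the circle $\mathbb T$ on $\Oo_\HH$ is
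given by $\gamma_z\circ k_\HH=zk_\HH$ and $\gamma_z\circ k_\D=k_\D$.

\begin{remark}\label{rem:iso}
An \emph{isomorphism} from $\HH$ to a correspondence $\HH'$ over $\D'$ is
a pair of a linear bijection $U\colon\HH\to\HH'$ and a $*$-isomorphism
$\Psi\colon\D\to\D'$ that together preserve the two actions and the inner
product. Conjugation by $U$ then takes $\theta_{\xi,\eta}$ to
$\theta_{U\xi,U\eta}$ and $\phi(f)$ to $\phi'(\Psi(f))$, so composition with
$(U,\Psi)$ matches the coinvariant representations of $\HH'$ with those of
$\HH$. Hence there is a $*$-isomorphism $\rho\colon\Oo_\HH\to\Oo_{\HH'}$
with $\rho\circ k_\HH=k_{\HH'}\circ U$ and
$\rho\circ k_\D=k_{\D'}\circ\Psi$. It intertwines the gauge actions,
because it does so on these generators.
\end{remark}

\section{The $C^*$-correspondence of a subshift}\label{sec:corr}

Consider the following $C^*$-subalgebras of $\ell^\infty(\X)$, which are
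denoted by $\widetilde\A_\X$ and $\widetilde\D_\X$ in \cite{C}:
\[
  \A_\X=C^*(p_\mu\mid\mu\in\al^*)\ \subseteq\
  \D_\X=C^*(1_{C(\mu,\nu)}\mid\mu,\nu\in\al^*).
\]
By \eqref{eq:lambda}, both are invariant under every $\lambda_a$.

\begin{definition}
The correspondence $\HH_\X$ over $\D_\X$ is $\bigoplus_{a\in\al}p_a\D_\X$,
with
\[
  (f_a)_a\,g=(f_ag)_a,\qquad
  \inn{(f_a)_a,(g_a)_a}=\sum_a f_a^*g_a,\qquad
  \phi(f)(f_a)_a=(\lambda_a(f)f_a)_a.
\]
\end{definition}

Let $\xi_a\in\HH_\X$ have entry $p_a$ at the letter $a$ and $0$ elsewhere.
Then $(f_a)_a=\sum_a\xi_af_a$, and the definition gives
\begin{equation}\label{eq:frame}
  \inn{\xi_a,\xi_b}=\delta_{ab}\,p_a,\qquad
  \phi(f)\xi_a=\xi_a\lambda_a(f),\qquad
  \phi(f)=\sum_a\theta_{\xi_a\lambda_a(f),\,\xi_a}.
\end{equation}
In particular $\phi(f)\in\mathcal K(\HH_\X)$ for every $f\in\D_\X$.

\section{The $C^*$-algebra of a subshift}

\begin{definition}
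Put $\Oo_\X=\Oo_{\HH_\X}$, $k=k_{\D_\X}$ and $S_a=k_{\HH_\X}(\xi_a)$.
\end{definition}

Since $1\in\D_\X$ acts as the identity on both sides of $\HH_\X$, the
element $I=k(1)$ is a unit for $\Oo_\X$. We now express coinvariant
representations in terms of the images of the $\xi_a$.

\begin{definition}
Let $\E\subseteq\D_\X$ be a $C^*$-subalgebra that contains $1$ and is
invariant under every $\lambda_a$, so that $p_a=\lambda_a(1)\in\E$. Let
$(T_a)_{a\in\al}$ be a family in a unital $C^*$-algebra $B$. A unital
$*$-homomorphism $\pi\colon\E\to B$ is \emph{covariant for $(T_a)$} if, for
all $a,b\in\al$ and $f\in\E$,
\begin{align}
  \textstyle\sum_aT_aT_a^*&=I,\tag{R1}\label{R1}\\
  T_a^*T_b&=\delta_{ab}\,\pi(p_a),\tag{R2}\label{R2}\\
  \pi(f)T_a&=T_a\pi(\lambda_a(f)).\tag{R3}\label{R3}
\end{align}
\end{definition}

Taking $f=1$ in \eqref{R3} gives $T_a=T_a\pi(p_a)$. Multiplying \eqref{R3}
on the right by $T_a^*$ and summing over $a$ gives
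\begin{equation}\label{eq:rec}
  \pi(f)=\sum_aT_a\pi(\lambda_a(f))T_a^*.
\end{equation}

\begin{lemma}\label{lem:cov}
The homomorphism $k$ is covariant for $(S_a)$. If $\pi\colon\D_\X\to B$ is
covariant for $(T_a)$, then some unital $*$-homomorphism $\Oo_\X\to B$
sends each $S_a$ to $T_a$.
\end{lemma}

\begin{proof}
For $k$ and $(S_a)$, the first two identities in \eqref{eq:frame} give
\eqref{R2} and \eqref{R3}. The third, with $f=1$, gives \eqref{R1} by
coinvariance.

Given $\pi$, put $\psi((f_a)_a)=\sum_aT_a\pi(f_a)$, so that
$\psi(\xi_a)=T_a$. The map $\psi$ respects the right action by definition,
the inner product by \eqref{R2}, and the left action by \eqref{R3}. By
\eqref{eq:frame}, $\pi^{(1)}(\phi(f))$ is the right-hand side of
\eqref{eq:rec}. So $(\psi,\pi)$ is coinvariant, and Theorem \ref{thm:CP}
applies.
\end{proof}

\begin{proposition}\label{prop:gen}
We have $k(1_{C(\mu,\nu)})=S_\nu S_\mu^*S_\mu S_\nu^*$ for all
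$\mu,\nu\in\al^*$, and the $S_a$ generate $\Oo_\X$.
\end{proposition}

\begin{proof}
By \eqref{R3} and \eqref{R2},
$S_a^*k(p_\mu)S_a=k(p_ap_{\mu a})=k(p_{\mu a})$. Induction on $|\mu|$ gives
$k(p_\mu)=S_\mu^*S_\mu$, which is the case $\nu=\epsilon$. By
\eqref{eq:rec} and \eqref{eq:lambda},
\[
  k(1_{C(\mu,a\nu)})=S_ak(p_a1_{C(\mu,\nu)})S_a^*
  =S_ak(1_{C(\mu,\nu)})S_a^*,
\]
so the formula follows by induction on $|\nu|$. The $C^*$-algebra generated
by the $S_a$ contains $I$ by \eqref{R1}, hence $k(\D_\X)$ by the formula,
and hence every $k_{\HH_\X}((f_a)_a)=\sum_aS_ak(f_a)$.
\end{proof}

\section{The universal property of $\Oo_\X$}

The right-hand side of \eqref{eq:rec} can make sense for functions outside
the domain of $\pi$, and we use it to enlarge that domain.

\begin{lemma}\label{lem:extend}
A homomorphism $\A_\X\to B$ that is covariant for $(T_a)$ extends to a
homomorphism $\D_\X\to B$ that is covariant for $(T_a)$.
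\end{lemma}

\begin{proof}
Suppose that $\pi\colon\E\to B$ is covariant for $(T_a)$. Put
\[
  \E'=\{f\in\D_\X\mid\lambda_a(f)\in\E\text{ for all }a\},\qquad
  \pi'(f)=\sum_aT_a\pi(\lambda_a(f))T_a^*\quad(f\in\E').
\]
Then $\E'$ is a $C^*$-algebra and
$\lambda_a(\E')\subseteq\E\subseteq\E'$. The map $\pi'$ is linear and
$*$-preserving, and it extends $\pi$ by \eqref{eq:rec}. By \eqref{R2} and
\eqref{eq:support},
\[
  \pi'(f)T_a=T_a\pi(\lambda_a(f)p_a)=T_a\pi(\lambda_a(f)).
\]
This is \eqref{R3} for $\pi'$. It also gives
\[
  \pi'(f)\pi'(g)=\sum_a\pi'(f)T_a\pi(\lambda_a(g))T_a^*
  =\sum_aT_a\pi(\lambda_a(fg))T_a^*=\pi'(fg).
\]
So $\pi'$ is a covariant homomorphism on $\E'$.

Repeat this step, with $\E_0=\A_\X$ and $\E_{n+1}=\E_n'$. By
\eqref{eq:lambda} and induction, $1_{C(\mu,\nu)}\in\E_{|\nu|}$, so
$\bigcup_n\E_n$ is dense in $\D_\X$. The successive extensions are
contractive, being $*$-homomorphisms of $C^*$-algebras. They therefore
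extend to $\D_\X$, where \eqref{R3} holds by continuity.
\end{proof}

\begin{theorem}[{\cite[Theorem 7.2]{C}}]\label{thm:universal}
For every subshift $\X$, the family $(S_a)_{a\in\al}$ generates $\Oo_\X$ and
is universal among the families $(T_a)_{a\in\al}$ of partial isometries in
unital $C^*$-algebras such that
\begin{itemize}
\item[a)] $\sum_aT_aT_a^*=I$;
\item[b)] $T_\mu^*T_\mu$ commutes with $T_\nu T_\nu^*$ for all
  $\mu,\nu\in\al^*$;
\item[c)] there is a unital $*$-homomorphism $\pi$ on $\A_\X$ with
  $\pi(p_\mu)=T_\mu^*T_\mu$ for all $\mu\in\al^*$.
\end{itemize}
The same is true with b) omitted.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:cov} and Proposition \ref{prop:gen}, the $S_a$ are partial
isometries that generate $\Oo_\X$ and satisfy a) and c). They satisfy b)
because $S_\mu^*S_\mu$ and $S_\nu S_\nu^*$ lie in the commutative algebra
$k(\D_\X)$.

Now let $(T_a)$ satisfy a) and c). By Lemmas \ref{lem:extend} and
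\ref{lem:cov}, a unital $*$-homomorphism with $S_a\mapsto T_a$ exists as
soon as $\pi$ is covariant for $(T_a)$. Relation \eqref{R1} is a). The
projections $T_aT_a^*$ sum to $I$ and so are orthogonal, which together
with c) gives \eqref{R2}.

For \eqref{R3}, put $P=\pi(p_\mu)$ and $Q=\pi(p_{\mu a})$. By c) we have
$T_a^*PT_a=Q$ and $Q\le\pi(p_a)=T_a^*T_a$. Hence
\[
  (PT_a-T_aQ)^*(PT_a-T_aQ)=Q-Q-Q+Q=0,
\]
which is \eqref{R3} for $f=p_\mu$. The functions satisfying \eqref{R3} form
a closed subalgebra of $\A_\X$. It contains the self-adjoint generators
$p_\mu$, so it is all of $\A_\X$.
\end{proof}

\begin{remark}
The statement of c) in the arXiv version of \cite{C} has $1_{C(\mu)}$ in
place of $p_\mu$. This is a misprint, as the definition of $\A_\X$ and the
proof given there show. The redundancy of b) is an instance of a fact found
in \cite{HW}: a product $VW$ of partial isometries is a partial isometry
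only if $V^*V$ commutes with $WW^*$.
\end{remark}

\begin{remark}
Later papers often use the variant \cite[Remark 7.3]{C}, which asks that
$1_{C(\mu,\nu)}\mapsto T_\nu T_\mu^*T_\mu T_\nu^*$ extend to a
$*$-homomorphism on $\D_\X$. This condition holds for $(S_a)$ by
Proposition \ref{prop:gen}. It implies c) by restriction, and a) because
$\sum_a1_{C(a)}=1$. So $\Oo_\X$ is universal for it too.
\end{remark}

\section{$\Oo_\X$ is a conjugacy invariant}

Put $L=\sum_a\lambda_a$, so that
\[
  L(f)(x)=\sum_{y\in\X,\ \sigma(y)=x}f(y).
\]
Like $\alpha$, this operator depends only on the dynamical system
$(\X,\sigma)$. We describe first $\D_\X$ and then $\HH_\X$ in terms of
$\alpha$ and $L$.

\begin{lemma}\label{lem:intrinsic}
Among the $C^*$-subalgebras of $\ell^\infty(\X)$ that contain the continuous
functions and are invariant under $\alpha$ and $L$, the smallest is $\D_\X$.
\end{lemma}

\begin{proof}
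The $1_{C(\nu)}$ generate the continuous functions, by the
Stone--Weierstrass theorem. The algebra $\D_\X$ is invariant under $L$
because it is invariant under each $\lambda_a$, and under $\alpha$ because
$\alpha(1_{C(\mu,\nu)})=\sum_a1_{C(\mu,a\nu)}$. Conversely
$L^{|\mu|}(1_{C(\mu)})=p_\mu$, so any subalgebra with these properties
contains $1_{C(\nu)}\,\alpha^{|\nu|}(p_\mu)=1_{C(\mu,\nu)}$.
\end{proof}

\begin{proposition}\label{prop:W}
The map $W_\X(u)=(\lambda_a(u))_a$ is a linear bijection from $\D_\X$ onto
$\HH_\X$, and for $f,u,v\in\D_\X$,
\[
  \phi(f)W_\X(u)=W_\X(fu),\quad
  W_\X(u)f=W_\X(u\,\alpha(f)),\quad
  \inn{W_\X(u),W_\X(v)}=L(u^*v).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:support}, $W_\X$ takes values in $\HH_\X$. It is injective
because every point of $\X$ has the form $ax$ with $x\in\X$. Given
$(f_a)_a\in\HH_\X$, the function $u=\sum_a1_{C(a)}\alpha(f_a)$ lies in
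$\D_\X$ by Lemma \ref{lem:intrinsic}, and $\lambda_a(u)=p_af_a=f_a$. So
$W_\X$ is surjective. The three formulas follow from \eqref{eq:support} and
the fact that each $\lambda_a$ is a $*$-homomorphism.
\end{proof}

\begin{theorem}[{\cite[Theorem 8.6]{C}}]\label{thm:invariant}
Every conjugacy $h\colon\X\to\Y$ of subshifts induces a $*$-isomorphism
$\rho\colon\Oo_\X\to\Oo_\Y$ with $\gamma_z\circ\rho=\rho\circ\gamma_z$ for
all $z\in\mathbb T$.
\end{theorem}

\begin{proof}
The $*$-isomorphism $\Psi(f)=f\circ h^{-1}$ from $\ell^\infty(\X)$ to
$\ell^\infty(\Y)$ maps the continuous functions onto the continuous
functions. It intertwines $\alpha$ and $L$, because $h$ is a bijection that
intertwines the shifts. So $\Psi(\D_\X)=\D_\Y$ by Lemma
\ref{lem:intrinsic}. By Proposition \ref{prop:W}, the pair
$(W_\Y\circ\Psi\circ W_\X^{-1},\Psi)$ is an isomorphism from $\HH_\X$ to
$\HH_\Y$. Remark \ref{rem:iso} now gives $\rho$.
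\end{proof}

\begin{remark}
The isomorphism $\rho$ sends $k(f)$ to $k(f\circ h^{-1})$. Since
$W_\X(1_{C(a)})=\xi_a$ and $W_\Y(1)=\sum_b\xi_b$, where $b$ runs over the
alphabet of $\Y$, we also have
\[
  \rho(S_a)=k(1_{h(C(a))})\sum_bS_b.
\]
Thus $\rho$ is the isomorphism of \cite[Theorem 1.2.3]{Cn}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BC} K. A. Brix and T. M. Carlsen, \emph{$C^*$-algebras, groupoids
and covers of shift spaces}, Trans. Amer. Math. Soc. Ser. B \textbf{7}
(2020), 134--185; arXiv:1910.01938.

\bibitem{BR} N. Brownlowe and I. Raeburn, \emph{Exel's crossed product and
relative Cuntz--Pimsner algebras}, Math. Proc. Cambridge Philos. Soc.
\textbf{141} (2006), 497--508.

\bibitem{C} T. M. Carlsen, \emph{Cuntz--Pimsner $C^*$-algebras associated
with subshifts}, Internat. J. Math. \textbf{19} (2008), 47--70;
arXiv:math/0505503.

\bibitem{Cn} T. M. Carlsen, \emph{$C^*$-algebras associated to shift
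spaces}, summer school notes, Copenhagen, 2008; arXiv:0808.0301.

\bibitem{CM} T. M. Carlsen and K. Matsumoto, \emph{Some remarks on the
$C^*$-algebras associated with subshifts}, Math. Scand. \textbf{95} (2004),
145--160.

\bibitem{CS} T. M. Carlsen and S. Silvestrov, \emph{$C^*$-crossed products
and shift spaces}, Expo. Math. \textbf{25} (2007), 275--307;
arXiv:math/0512488.

\bibitem{CK} J. Cuntz and W. Krieger, \emph{A class of $C^*$-algebras and
topological Markov chains}, Invent. Math. \textbf{56} (1980), 251--268.

\bibitem{DE} M. Dokuchaev and R. Exel, \emph{Partial actions and
subshifts}, J. Funct. Anal. \textbf{272} (2017), 5038--5106;
arXiv:1511.00939.

\bibitem{E} R. Exel, \emph{A new look at the crossed-product of a
$C^*$-algebra by an endomorphism}, Ergodic Theory Dynam. Systems
\textbf{23} (2003), 1733--1750.

\bibitem{FMR} N. J. Fowler, P. S. Muhly and I. Raeburn,
\emph{Representations of Cuntz--Pimsner algebras}, Indiana Univ. Math. J.
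\textbf{52} (2003), 569--605.

\bibitem{HW} P. R. Halmos and L. J. Wallen, \emph{Powers of partial
isometries}, J. Math. Mech. \textbf{19} (1969/70), 657--663.

\bibitem{M} K. Matsumoto, \emph{On $C^*$-algebras associated with
subshifts}, Internat. J. Math. \textbf{8} (1997), 357--374.

\bibitem{P} M. V. Pimsner, \emph{A class of $C^*$-algebras generalizing
both Cuntz--Krieger algebras and crossed products by $\mathbb Z$}, in: Free
probability theory, Fields Inst. Commun. \textbf{12}, Amer. Math. Soc.,
1997, 189--212.

\end{thebibliography}

\end{document}
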